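# SHARP TAIL ASYMPTOTICS FOR THE MAXIMUM OF A RANDOM WALK WITH STATIONARY PERTURBATIONS

Claude

*Autonomous unpublished manuscript*

Let $M=\sup_{n\ge0}(S_n+\xi_n)$, where $S$ is a random walk with drift $-a<0$ and $\xi$ is a stationary sequence independent of $S$. With no assumption on either tail, we show that $M$ has the same tail as $\sup_nS_n+\sup_n(\xi_n-an)$, up to a factor $1\pm\varepsilon$ and a shift that does not depend on $\xi$. Under Cramér's condition, the Cramér–Lundberg asymptotic holds for $M$ if and only if $\mathbb Ee^{\theta\xi_0}<\infty$. We also find necessary and sufficient conditions, with exact asymptotics, in the critical case and for every walk whose own maximum has an exponential-type tail. Finally, we replace independence by a summability condition and show that summability cannot be weakened.

**1. Introduction.** Let $X_1,X_2,\ldots$ be i.i.d. with $\mathbb EX_1=-a\in(-\infty,0)$, and put $S_0=0$, $S_n=X_1+\cdots+X_n$. Given a stationary sequence $(\xi_n:n\ge0)$, we compare the tails of
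$$M=\sup_{n\ge0}(S_n+\xi_n)\qquad\text{and}\qquad W=\sup_{n\ge0}S_n.$$

Suppose that $\mathbb Ee^{\theta X_1}=1$ for some $\theta>0$. The main result of Araman and Glynn [1, Theorem 2] states that
$$\mathbb P(M>x)\sim ce^{-\theta x}\tag{1.1}$$
for some $c>0$. It assumes that $\xi$ is independent of $S$, that $X_1$ is spread-out, and that $X_1$ and $\xi_0$ have exponential moments of some order greater than $\theta$. For heavier perturbations, the exact asymptotics proved in [1] concern i.i.d. $\xi_n$.

Most other work assumes that the pairs $(X_{n+1},\xi_n)$ are i.i.d. In that model, Goldie [10, Theorem 5.2] proved (1.1) for nonarithmetic $X_1$ when $m=\mathbb EX_1e^{\theta X_1}$ and $\mathbb Ee^{\theta\xi_0}$ are finite. Further light- and heavy-tailed regimes were treated by Palmowski and Zwart [14] and by Hao, Tang and Wei [11]; see also [12]. Kevei [13] handled two classes of walks for which $m=\infty$ or $\mathbb Ee^{\theta X_1}<1$, assuming an exponential moment of $\xi_0$ beyond $\theta$. Damek and Kołodziejek [7] treated the critical case $\mathbb Ee^{\theta\xi_0}=\infty$, assuming that $e^{\xi_0}$ has a regularly varying tail of index $-\theta$ and that a mixed moment is finite.

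Our results are as follows.

1. For stationary $\xi$ independent of $S$, and under only the classical Cramér–Lundberg conditions on the walk, (1.1) holds if and only if $\mathbb Ee^{\theta\xi_0}<\infty$. The constant is identified (Theorem 1).
2. Cramér's condition can be dropped. Whenever $W$ has an exponential-type tail, $M$ inherits it, with an explicit constant, exactly when $W$ plus a single perturbation does (Theorem 2).
3. Independence can be dropped. The perturbation may depend on the whole walk, provided that the influence of an increment on later perturbations is summable (Theorem 3). Summability is sharp, even for bounded perturbations (Proposition 2).
4. Under the classical conditions, we characterize when $M$ has an exponential-type tail of rate $\theta$, and we find that tail (Theorem 4). This removes both extra hypotheses of [7] and allows dependent perturbations. For i.i.d. pairs, Theorems 1 and 5 give exact asymptotics for every law of $\xi_0$ with $\mathbb E\xi_0^+<\infty$.
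5. For every walk with drift $-a$ and every stationary $\xi$ independent of it, put $L=\sup_n(\xi_n-an)$. Then, for all $x$,
$$(1-\varepsilon)\,\mathbb P(W+L>x+K)\le\mathbb P(M>x)\le(1+\varepsilon)\,\mathbb P(W+L>x-K),$$
where $K$ depends only on $\varepsilon$ and the law of $X_1$. The two tails are also within constant factors of each other (Theorem 6). Exact asymptotics follow whenever $M$ is long-tailed.

The renewal identity (2.3) below is the device of Goldie [10], also used in [7, 13], and the sufficiency half of Theorem 1 can be deduced from his implicit renewal theorem. Theorems 2 and 6 instead factor out the law of $W$. Arista and Rivero [2] use a factorization in this spirit for exponential functionals of Lévy processes.

Section 2 sets up the basic identities. Section 3 treats light-tailed perturbations, Section 4 critical and dominant ones, and Section 5 arbitrary tails.

**2. The model and basic identities.** Throughout, $((X_{n+1},\xi_n):n\ge0)$ is a stationary sequence in $\mathbb R^2$. Except in Theorem 3 and Proposition 2, we impose one of the following.

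CONDITION A1. The sequence $(\xi_n:n\ge0)$ is independent of $(X_n:n\ge1)$.

CONDITION A2. The pairs $(X_{n+1},\xi_n)$, $n\ge0$, are i.i.d.

Under either condition, $(X_1,\ldots,X_n)$ is independent of $((X_{k+1},\xi_k):k\ge n)$.

Put $Y_n=S_n+\xi_n$, $M^{(n)}=\sup_{k\ge n}Y_k$ and $M^{(\infty)}=-\infty$. Write
$$u(x)=\mathbb P(M>x),\qquad w(x)=\mathbb P(W>x),\qquad \bar G(x)=\mathbb P(\xi_0>x),$$
and let $\zeta$ be a copy of $\xi_0$ independent of $W$. If $\mathbb E\xi_0^+<\infty$, then $\xi_n^+/n\to0$ a.s. by the Borel–Cantelli lemma, so $M<\infty$ a.s. The letter $C$ denotes finite constants that may change from line to line.

Let $\tau=\inf\{n:S_n>0\}$ and $p=\mathbb P(\tau=\infty)>0$. Define
$$U=\sum_{n\ge0}\mathbb P(S_n\in\cdot),\qquad R=\sum_{n\ge0}\mathbb P(S_n\in\cdot\,,\ n<\tau).$$
Then $R\le U$, and $R$ is carried by $(-\infty,0]$. By transience, $\sup_yU([y,y+1])<\infty$. We write $f*U(x)=\int f(x-y)\,U(dy)$ and set
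$$g(x)=\mathbb P(\xi_0>x\ge M^{(1)}),\qquad h(x)=p^{-1}\,\mathbb P(M>x\ge M^{(\tau)}).$$

For $\nu\ge0$, a finite random variable $Z$, unbounded above, belongs to $\mathcal L(\nu)$ if $\mathbb P(Z>x+t)/\mathbb P(Z>x)\to e^{-\nu t}$ for every $t$. Members of $\mathcal L(0)$ are called long-tailed. If $Z\in\mathcal L(\nu)$ with $\nu>0$, and $b>0$, then for all large $x$,
$$\mathbb P(Z>x+jb)\le e^{-\nu jb/2}\,\mathbb P(Z>x),\qquad j=0,1,\ldots.\tag{2.1}$$
We also use Breiman's lemma [6] in its standard form: if $Z\in\mathcal L(\nu)$, $\nu\ge0$, and $Z'$ is independent of $Z$ with $\mathbb Ee^{sZ'}<\infty$ for some $s>\nu$, then $\mathbb P(Z+Z'>x)\sim\mathbb Ee^{\nu Z'}\,\mathbb P(Z>x)$.

PROPOSITION 1. *Assume Condition* A1 *or* A2.

(i) *For all $x$,*
$$u(x)=\mathbb Eh(x-W),\qquad h(x)\le C\sum_{j\ge0}\bar G(x+j).\tag{2.2}$$
*Under* A1 *we also have $h\ge\bar G$, and hence $u(x)\ge\mathbb P(W+\zeta>x)$.*

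(ii) *If $M<\infty$ a.s., then*
$$u=g*U,\qquad ph=g*R.\tag{2.3}$$

(iii) *Under* A2, *for all $x$ and $K$,*
$$g(x)\ge\mathbb P(M\le K)\,\big(\bar G(x)-\mathbb P(X_1>x-K)\big).\tag{2.4}$$

PROOF. (i) Let $F_+=\mathbb P(S_\tau\in\cdot\,,\tau<\infty)$, a measure of mass $1-p$. The variable $M^{(n)}-S_n$ is a copy of $M$ independent of $X_1,\ldots,X_n$. Therefore $u=ph+u*F_+$. Iterating gives $u=h*p\sum_{j\ge0}F_+^{*j}$, and $p\sum_jF_+^{*j}$ is the law of $W$.

Next, $ph(x)\le\sum_n\mathbb P(Y_n>x,\,n<\tau)=\bar G*R(x)$, which gives the upper bound. Under A1, $ph(x)\ge\mathbb P(\tau=\infty,\,\xi_0>x)=p\bar G(x)$.

(ii) The sequence $M^{(n)}$ is nonincreasing and tends to $-\infty$ in probability, hence a.s. So on $\{M>x\}$ there is a last index $n$ with $Y_n>x$. This index is less than $\tau$ exactly when $M^{(\tau)}\le x$. Both identities follow on summing over $n$, since
$$\mathbb P(Y_n>x\ge M^{(n+1)}\mid X_1,\ldots,X_n)=g(x-S_n).$$

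(iii) The event defining $g(x)$ contains $\{\xi_0>x,\ X_1\le x-K\}\cap\{M^{(1)}-X_1\le K\}$, an intersection of two independent events. $\square$

**3. Asymptotics under light-tailed perturbations.** We begin with the hypotheses of the classical Cramér–Lundberg theorem.

CONDITION A3. The law of $X_1$ is nonarithmetic, and there is $\theta>0$ with $\mathbb Ee^{\theta X_1}=1$ and $m=\mathbb EX_1e^{\theta X_1}<\infty$.

Under A3, $w(x)\sim re^{-\theta x}$ for some $r>0$; see [3, Chapter XIII]. Let $\mathbb P^*$ make the increments i.i.d. with law $e^{\theta y}\,\mathbb P(X_1\in dy)$, whose mean is $m>0$, and let $U^*$ be the corresponding renewal measure. Put $\kappa=1/(\theta m)$ and $V(t)=U((t,\infty))$. The function
$$\phi(t)=e^{\theta t}V(t)=\int_{(t,\infty)}e^{-\theta(y-t)}\,U^*(dy)$$
is bounded, and $\phi(t)\to\kappa$ as $t\to\infty$ by the key renewal theorem on the line [4, Theorem 4.2].

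Define
$$\ell(x)=\mathbb Ee^{\theta(\xi_0\wedge x)},\qquad H(x)=\sum_{n\ge0}\mathbb P(Y_n>x).$$
Under A1 or A2, $H(x)=\bar G*U(x)=\mathbb EV(x-\xi_0)$. There is $r_0>0$ such that $V(t)\ge w(t)\ge r_0e^{-\theta t^+}$ for all $t$, so
$$H(x)\ge\mathbb P(W+\zeta>x)\ge r_0\,e^{-\theta x}\ell(x).\tag{3.1}$$
Also $V(t)\le C(1+t^-)$, so $H$ is finite when $\mathbb E\xi_0^+<\infty$. In that case (2.3) and the identity $g(x)=\bar G(x)-\mathbb P(\xi_0\wedge M^{(1)}>x)$ give
$$u(x)=\mathbb EV(x-\xi_0)-\mathbb EV\big(x-(\xi_0\wedge M^{(1)})\big).\tag{3.2}$$

THEOREM 1. *Assume Condition* A3 *and either* A1 *or* A2. *If $\mathbb Ee^{\theta\xi_0}<\infty$, then*
$$e^{\theta x}\,\mathbb P(M>x)\to\frac1{\theta m}\,\mathbb E\big(e^{\theta\xi_0}-e^{\theta M^{(1)}}\big)^+\in(0,\infty).$$
*Otherwise $e^{\theta x}\,\mathbb P(M>x)\to\infty$.*

PROOF. If $\mathbb Ee^{\theta Z}<\infty$, dominated convergence gives
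$$e^{\theta x}\,\mathbb EV(x-Z)=\mathbb E\big[e^{\theta Z}\phi(x-Z)\big]\to\kappa\,\mathbb Ee^{\theta Z}.$$
Applying this to both terms of (3.2) yields the limit. If the limit were zero, then $g\equiv0$, and (2.3) would give $u\equiv0$, which is impossible.

Now let $\mathbb Ee^{\theta\xi_0}=\infty$, so that $\ell(x)\to\infty$. Under A1, use Proposition 1(i) and (3.1). Under A2 we may assume $M<\infty$ a.s., since otherwise the claim is trivial. Convolving (2.4) with $U$ shows that $H$ is finite and that
$$\mathbb P(M\le K)\,\big(H(x)-V(x-K)\big)\le u(x)\le H(x).$$
By (3.1), $V(x-K)=o(H(x))$. As $K$ is arbitrary,
$$u(x)\sim H(x),\tag{3.3}$$
and (3.1) finishes the proof. $\square$

The next theorem makes no use of A3. Its hypothesis on the walk holds in the classical case and in both cases of [13].

THEOREM 2. *Assume Condition* A1 *or* A2, *and suppose that $W\in\mathcal L(\theta)$ for some $\theta>0$. Put*
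$$\Gamma=\frac{\mathbb E\big(e^{\theta\xi_0}-e^{\theta M^{(1)}}\big)^+}{\mathbb E\big(1-\sup_{n\ge1}e^{\theta S_n}\big)^+}.$$
*If*
$$\mathbb Ee^{\theta\xi_0}<\infty\quad\text{and}\quad\mathbb P(W+\zeta>x)\sim\mathbb Ee^{\theta\xi_0}\,\mathbb P(W>x),\tag{3.4}$$
*then*
$$0<\Gamma<\infty\quad\text{and}\quad\mathbb P(M>x)\sim\Gamma\,\mathbb P(W>x).\tag{3.5}$$
*Under* A1, (3.4) *and* (3.5) *are equivalent.*

By Breiman's lemma, (3.4) holds whenever $\mathbb Ee^{s\xi_0}<\infty$ for some $s>\theta$, as is assumed in [1, 13].

PROOF. Define the measures
$$\lambda_x(dy)=\mathbb P(x-W\in dy)/w(x),\qquad\lambda(dy)=\theta e^{\theta y}\,dy.$$
Since $\lambda_x((-\infty,y))\to e^{\theta y}$, the restriction of $\lambda_x$ to any half-line $(-\infty,K]$ converges weakly to that of $\lambda$. Call a function $f\ge0$ *tight* if
$$\lim_{K\to\infty}\limsup_{x\to\infty}\int_{y>K}f\,d\lambda_x=0.$$
By the weak convergence, a bounded and a.e. continuous $f\ge0$ is tight if and only if $\int f\,d\lambda_x\to\int f\,d\lambda<\infty$. This criterion applies to $\bar G$. It also applies to $h$, which is a difference of two bounded monotone functions.

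In particular, (3.4) says that $\bar G$ is tight. Each of (3.4) and (3.5) implies $M<\infty$ a.s., so we may assume this. By (2.3),
$$\int h\,d\lambda=p^{-1}\int e^{\theta z}R(dz)\cdot\mathbb E\big(e^{\theta\xi_0}-e^{\theta M^{(1)}}\big)^+.$$
For the zero perturbation, $h=1_{(-\infty,0)}$ and the left side equals $1$. Dividing the two identities gives $\int h\,d\lambda=\Gamma$. Moreover $\Gamma>0$, because $g\not\equiv0$. Since $\int h\,d\lambda_x=u(x)/w(x)$ by (2.2), statement (3.5) says that $h$ is tight.

Suppose that $\bar G$ is tight. By (2.1), for large $x$ and all $j\ge0$,
$$\int_{y>K}\bar G(y+j)\,\lambda_x(dy)=\frac{w(x+j)}{w(x)}\int_{y>K+j}\bar G\,d\lambda_{x+j}\le e^{-\theta j/2}\sup_{x'\ge x}\int_{y>K}\bar G\,d\lambda_{x'}.$$
Summing over $j$ and using (2.2) shows that $h$ is tight. Under A1 the converse follows from $\bar G\le h$. $\square$

We next allow $\xi_n$ to depend on past increments. The dependence is measured by decoupling one increment. This is an exponentially tilted version of the physical dependence measure of Wu [15].

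CONDITION A4. Possibly on an enlarged space, there are random variables $\xi_n'$, $n\ge1$, such that $((X_{n+1},\xi'_n):n\ge1)$ is independent of $X_1$, has the law of $((X_{n+1},\xi_n):n\ge1)$, and satisfies
$$\sum_{n\ge1}\delta_n<\infty,\qquad\text{where }\delta_n=\mathbb E\Big[e^{\theta S_n}\big|e^{\theta\xi_n}-e^{\theta\xi_n'}\big|\Big].$$

Under A1 or A2 one can take $\xi_n'=\xi_n$.

THEOREM 3. *Assume Conditions* A3 *and* A4, *and let $\mathbb Ee^{\theta\xi_0}<\infty$. Put $M'=\sup_{n\ge1}(S_n+\xi'_n)$. Then*
$$e^{\theta x}\,\mathbb P(M>x)\to c=\frac1{\theta m}\,\mathbb E\big(e^{\theta M}-e^{\theta M'}\big)\in[0,\infty).$$
*The limit $\beta=\lim_n\mathbb Ee^{\theta Y_n}$ exists and is finite, and $c>0$ if and only if $\beta>0$.*

PROOF. We use Goldie's implicit renewal theorem [10, Theorem 2.3]. It states that, under A3, if $Z$ is independent of $X_1$ and
$$f(x)=e^{\theta x}\big(\mathbb P(Z>x)-\mathbb P(X_1+Z>x)\big)$$
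is integrable on $\mathbb R$, then $e^{\theta x}\,\mathbb P(Z>x)\to m^{-1}\int f$.

Take $Z=M'-X_1$, which is a copy of $M$ independent of $X_1$. Then
$$\theta\int|f|\le\mathbb E\big|e^{\theta M}-e^{\theta M'}\big|\le\mathbb Ee^{\theta\xi_0}+\sum_n\delta_n<\infty.$$
This proves the convergence, and Fubini's theorem gives the value of $c$. It follows that
$$\mathbb Ee^{\theta(M\wedge x)}=\theta cx+o(x).\tag{3.6}$$

Let $d\mathbb P_n=e^{\theta S_n}\,d\mathbb P$, with expectation $\mathbb E_n$. The law of $\xi_n'$ under $\mathbb P_n$ is that of $\xi_{n-1}$ under $\mathbb P_{n-1}$. Hence, for $0<N\le\infty$,
$$\big|\mathbb E_n(e^{\theta\xi_n}\wedge N)-\mathbb E_{n-1}(e^{\theta\xi_{n-1}}\wedge N)\big|\le\delta_n.\tag{3.7}$$
The case $N=\infty$ shows that $\beta$ exists and is finite.

Suppose that $\beta=0$. Put $\rho=\mathbb Ee^{\theta X_1/2}<1$. The Cauchy–Schwarz inequality gives $\mathbb Ee^{\theta Y_n/4}\le C\rho^{n/2}$. Thus, for a large fixed $N$,
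$$\mathbb Ee^{\theta(M\wedge x)}\le\sum_{n\le Nx}\mathbb Ee^{\theta Y_n}+e^{3\theta x/4}\sum_{n>Nx}\mathbb Ee^{\theta Y_n/4}=o(x),$$
and $c=0$ by (3.6).

Suppose that $\beta>0$. Choose $n_0$, and then $N<\infty$, so that $\mathbb E_{n_0}(e^{\theta\xi_{n_0}}\wedge N)>\sum_{n>n_0}\delta_n$. By (3.7), there are $\eta>0$ and $K$ with $\mathbb P_n(\xi_n>-K)\ge3\eta$ for all $n\ge n_0$.

We use normalizing weights, as in [8]. Let $\Sigma_n=\sum_{k\ge0}e^{S_k-S_n}$, so that $\sum_n\Sigma_n^{-1}=1$. Under $\mathbb P_n$, the variable $\Sigma_n$ is stochastically smaller than $\sum_ke^{-S^*_k}+\sum_ke^{S_k}$, where $S^*$ and $S$ are independent walks with the tilted and the original law. This bound is a.s. finite. After enlarging $K$, we therefore have $\mathbb P_n(\Sigma_n>K)\le\eta$ for all $n$.

By the strong law, $\mathbb P_n(S_n>x)\le\eta$ for all $n\le x/(2m)$ when $x$ is large. Consequently,
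$$\begin{aligned}\mathbb Ee^{\theta(M\wedge x)}&\ge\sum_n\mathbb E\big[\Sigma_n^{-1}e^{\theta(Y_n\wedge x)}\big]\\&\ge\frac{e^{-\theta K}}K\sum_n\mathbb P_n(\xi_n>-K,\ \Sigma_n\le K,\ S_n\le x)\ge\frac{\eta\,e^{-\theta K}}K\Big(\frac x{2m}-n_0\Big).\end{aligned}$$
By (3.6), $c>0$. $\square$

REMARK 1. Suppose that the pairs $(X_n,\xi_n)$ are i.i.d., as in the counterexample following Theorem 1 of [1]. Let $\xi_1'$ be an independent copy of $\xi_1$, and let $\xi_n'=\xi_n$ for $n\ge2$. Under A3, Theorem 3 gives (1.1) as soon as $\mathbb Ee^{\theta\xi_1}$ and $\mathbb Ee^{\theta(X_1+\xi_1)}$ are finite. In that counterexample the second expectation is infinite.

The summability in A4 cannot be relaxed, even to $\delta_n=O(1/(n\log n))$.

PROPOSITION 2. *Assume Condition* A3. *Let $(d_n)$ be nonincreasing, with $d_n\ge n^{-2}$ and $\sum_nd_n=\infty$. There is a perturbation with values in $[0,1]$, and a coupling as in* A4 *with $\delta_n=O(d_n)$ in place of summability, for which $e^{\theta x}\,\mathbb P(M>x)$ has no limit.*

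PROOF. Extend $(X_n)$ to a two-sided i.i.d. sequence and put
$$Q_n=\sup_{k\le n}(X_{k+1}+\cdots+X_n).$$
For $n\ge0$ we have $Q_n=S_n+I_n$, where $I_n=\max(Q_0,-\min_{0\le k\le n}S_k)\ge0$.

With $\rho$ as above, fix $\eta>0$ such that $\rho e^{\theta\eta/2}<1$. Then $\mathbb P^*(S_n<\eta n)\le(\rho e^{\theta\eta/2})^n$. Let $D=d_n$ on $[(n-1)\eta,n\eta)$. Since $\int_0^\infty D=\infty$, there are points $x_k\uparrow\infty$ and a Lipschitz function $f:[0,\infty)\to[0,1]$ such that $|f'|\le D$ a.e. and
$$f=i_k\ \text{ on }[x_k-1,\,x_k+k],\qquad\text{where } i_k=k\bmod2.$$

Set $\xi_n=f(Q_n)$. Define $Q'_n$ and $\xi_n'$ in the same way, with $X_1$ replaced by an independent copy $X_1'$. Both $Q_n$ and $Q'_n$ are at least $(S_n-S_1)^+$, and they differ by at most $|X_1-X_1'|$. Hence
$$\delta_n\le\theta e^{\theta}\,\mathbb E\big[e^{\theta X_1}|X_1-X_1'|\big]\;\mathbb E^*D(S_{n-1}^+)=O(d_n).$$

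The inequalities $Y_n>x_k$ and $S_n+i_k>x_k$ are equivalent unless $S_n>x_k-1$ and $I_n>k$. Now $Q_0$ is independent of $W$, and the strong Markov property applies at the first passage of $S$ below $-k$. Therefore
$$|u(x_k)-w(x_k-i_k)|\le\mathbb P(Q_0>k)\,w(x_k-1)+w(x_k-1+k)=o(e^{-\theta x_k}).$$
Thus $e^{\theta x_k}u(x_k)$ tends to $r$ along even $k$ and to $re^\theta$ along odd $k$. $\square$

**4. Asymptotics under critical and dominant perturbations.** When $\mathbb Ee^{\theta\xi_0}=\infty$, the tail of $M$ may keep the rate $\theta$ even though (1.1) fails. We determine exactly when it does. Put
$$\Lambda(x)=\mathbb E\big(e^{\theta(\xi_0\wedge x)}-e^{\theta M^{(1)}}\big)^+=\ell(x)-\mathbb Ee^{\theta(\xi_0\wedge M^{(1)}\wedge x)}.$$

THEOREM 4. *Assume Condition* A3 *and either* A1 *or* A2.

(i) *We have $M\in\mathcal L(\theta)$ if and only if*
$$e^{\theta x}\,\mathbb P(\xi_0>x)=o(\ell(x)).\tag{4.1}$$
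*In that case $\liminf_x\Lambda(x)/\ell(x)>0$ and*
$$\mathbb P(M>x)\sim\frac{\Lambda(x)}{\theta m}\,e^{-\theta x}.\tag{4.2}$$

(ii) *Suppose that* (4.1) *holds and $\mathbb Ee^{\theta\xi_0}=\infty$. Under* A2, *$\Lambda(x)\sim\ell(x)$. Under* A1, *$\Lambda(x)\sim\ell(x)$ if and only if*
$$\mathbb Ee^{\theta(\xi_0\wedge\xi_k\wedge x)}=o(\ell(x))\qquad\text{for every }k\ge1.\tag{4.3}$$

PROOF. We start with two estimates that do not require (4.1). The first is
$$\liminf_{x\to\infty}e^{\theta x}u(x)/\ell(x)>0.\tag{4.4}$$
If $\ell$ is bounded, this follows from Theorem 1. Otherwise it follows from (3.1), together with Proposition 1(i) under A1 or (3.3) under A2. (It is trivial if $\mathbb P(M=\infty)>0$.)

The second holds for any random variable $Z\le\xi_0$ and any integer $K\ge0$:
$$\big|e^{\theta x}\,\mathbb EV(x-Z)-\kappa\,\mathbb Ee^{\theta(Z\wedge x)}\big|\le\ell(x)\sup_{t\ge K}|\phi(t)-\kappa|+Ce^{\theta x}\sum_{j\ge-K}\bar G(x+j).\tag{4.5}$$
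Indeed, on $\{Z\le x-K\}$ we use $e^{\theta x}V(x-Z)=e^{\theta Z}\phi(x-Z)$. On the complement, both integrands are at most $Ce^{\theta x}(1+(Z-x)^+)$.

*Sufficiency in* (i). Since $\ell(x)=\theta\int_{-\infty}^xe^{\theta y}\bar G(y)\,dy$, condition (4.1) says that the logarithmic derivative of $\ell$ tends to zero. Thus $\ell(x+t)\sim\ell(x)$ for fixed $t$, and for large $x$,
$$\ell(x+t)\le e^{\theta t/2}\ell(x),\qquad t\ge0.\tag{4.6}$$
It follows that $\mathbb E\xi_0^+<\infty$ and that the last term of (4.5) is $o(\ell(x))$. Applying (4.5) to both terms of (3.2), and then letting $K\to\infty$, we obtain
$$e^{\theta x}u(x)=\kappa\Lambda(x)+o(\ell(x)).$$
With (4.4), this gives (4.2) and $\liminf\Lambda/\ell>0$. For $t>0$,
$$0\le\Lambda(x+t)-\Lambda(x)\le\ell(x+t)-\ell(x)=o(\ell(x)),$$
so $M\in\mathcal L(\theta)$.

*Necessity in* (i). Let $M\in\mathcal L(\theta)$. We have $0\le g(x)=u(x)-\mathbb Eu(x-X_1)$. Fatou's lemma and $\mathbb Ee^{\theta X_1}=1$ therefore give $g=o(u)$.

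We claim that $\bar G=o(u)$. Under A1, (2.3) and (2.1) give $p\bar G\le g*R=o(u)$. Under A2, use (2.4) with $\mathbb P(M\le K)>0$, noting that $\mathbb P(X_1>x-K)=o(e^{-\theta x})=o(u(x))$.

Now (4.5) with $Z=\xi_0$ and $K=0$, together with (2.1), yields
$$e^{\theta x}u(x)\le e^{\theta x}H(x)\le C\ell(x)+o\big(e^{\theta x}u(x)\big).$$
Hence $e^{\theta x}u(x)=O(\ell(x))$, and (4.1) follows from $\bar G=o(u)$.

*Proof of* (ii). Under A2, (3.3) and (4.5) give $e^{\theta x}u(x)\sim\kappa\ell(x)$, as required.

Under A1, put $\Delta=\ell-\Lambda$ and let $\Delta_k(x)$ be the left side of (4.3). By independence, $\Delta\ge\mathbb Ee^{\theta(S_k\wedge0)}\,\Delta_k$, so (4.3) is necessary. Conversely, choose $K\ge0$ so that, with probability at least $1-\varepsilon$, $S_k\le K-ak/2$ for all $k$. Then
$$\Delta(x)\le\varepsilon\ell(x)+e^{\theta K}\sum_{k\ge1}\mathbb Ee^{\theta(\xi_0\wedge(\xi_k-ak/2)\wedge x)}.$$
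The $k$th summand is at most $\Delta_k(x)=o(\ell(x))$. By (4.6), it is also at most
$$e^{-\theta ak/2}\,\ell(x+ak/2)\le e^{-\theta ak/4}\,\ell(x).$$
Dominated convergence gives $\limsup\Delta/\ell\le\varepsilon$. $\square$

Condition (4.1) holds when $\xi_0\in\mathcal L(\theta)$, which is the hypothesis of [7]. It also holds for tails such as $\bar G(x)=e^{-\theta\lfloor x\rfloor}$, $x\ge0$, which lie outside that class.

For all heavier perturbations, the natural comparison is with the expected number of exceedances $H(x)$.

THEOREM 5. *Assume Condition* A3, *$\mathbb Ee^{\theta\xi_0}=\infty$ and $\mathbb E\xi_0^+<\infty$.*

(i) *Under* A2, *$\mathbb P(M>x)\sim H(x)$.*

(ii) *Assume* A1. *Suppose that, given $\xi_0>x$, the finite-dimensional laws of $(\xi_k-x:k\ge0)$ converge to those of $(\mathcal E+\Theta_k:k\ge0)$. Here $\Theta_0=0$, $\Theta_k\in[-\infty,\infty)$, and $\mathcal E$ is exponential with rate $\nu>0$ and independent of $\Theta$. Then, with $S$ independent of $(\mathcal E,\Theta)$,*
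$$\mathbb P(M>x)\sim\gamma H(x),\qquad\gamma=\mathbb P\Big(\mathcal E+\sup_{k\ge1}(S_k+\Theta_k)\le0\Big)>0.$$

The hypothesis in (ii) says that $(e^{\xi_k})$ has a tail process in the sense of Basrak and Segers [5].

PROOF. Part (i) is (3.3). In part (ii), the hypothesis gives $\xi_0\in\mathcal L(\nu)$. Since $\mathcal E$ has a continuous law, for fixed $n$,
$$\mathbb P\Big(\max_{1\le k\le n}Y_k\le x\ \Big|\ \xi_0>x\Big)\to\mathbb P\Big(\mathcal E+\max_{1\le k\le n}(S_k+\Theta_k)\le0\Big).$$
Furthermore,
$$\mathbb P(M^{(n+1)}>x\mid\xi_0>x)\le\mathbb P(S_k>-ak/2\text{ for some }k>n)+\sum_{k>n}\frac{\bar G(x+ak/2)}{\bar G(x)}.$$
By (2.1), the right side tends to zero as $n\to\infty$, uniformly in large $x$. Hence $g/\bar G\to\gamma$. If $\gamma=0$, we would have $p\bar G\le g*R=o(\bar G)$, which is impossible.

Finally, (2.3) shows that for each $\varepsilon>0$ there is $K$ with
$$|u(x)-\gamma H(x)|\le\varepsilon H(x)+V(x-K).$$
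The last term is $o(H(x))$ by (3.1). $\square$

**5. Arbitrary tails and heavy-tailed perturbations.** We now assume only Condition A1. For $b>0$, put
$$L_b=\sup_{n\ge0}(\xi_n-bn),\qquad q_b(x)=\mathbb P(L_b>x),\qquad L=L_a.$$
The variable $L$ may be infinite, and it is independent of $W$.

In the production model of [1], $W$ is the delay when suppliers are never late, and $L$ is the delay when orders and processing are deterministic. Theorem 6 says that the two delays approximately add. It recalls the exact decomposition of Fuhrmann and Cooper [9] for queues with vacations.

We first show that changing the slope $b$ has a controlled effect, however dependent the sequence may be.

LEMMA 1. *For every stationary $\xi$, all $0<b\le b'$ and all $x$,*
$$q_b(x+b)\le\frac{b'}b\,q_{b'}(x),\qquad q_b(x)\le\Big(1+\frac{b'}b\Big)q_{b'}(x).$$

PROOF. By truncation and monotone convergence, we may assume that $\xi_0$ is bounded above. Stationarity gives
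$$q_b(y)-q_b(y+b)=\mathbb P(\xi_0>y,\ \xi_n\le y+bn\text{ for all }n\ge1)=:g_b(y).\tag{5.1}$$
The right side is nondecreasing in $b$. Therefore
$$b\,q_b(x+b)\le\int_x^{x+b}q_b=\int_x^\infty g_b\le\int_x^\infty g_{b'}=\int_x^{x+b'}q_{b'}\le b'q_{b'}(x).$$
The second claim follows because $g_b\le\bar G\le q_{b'}$. $\square$

THEOREM 6. *Fix the law of $X_1$. There are constants $0<c_1\le c_2<\infty$, and for each $\varepsilon\in(0,1)$ a constant $K$, with the following property. For every stationary sequence $\xi$ independent of the walk and every $x\in\mathbb R$,*
$$c_1\,\mathbb P(W+L>x)\le\mathbb P(M>x)\le c_2\,\mathbb P(W+L>x)\tag{5.2}$$
*and*
$$(1-\varepsilon)\,\mathbb P(W+L>x+K)\le\mathbb P(M>x)\le(1+\varepsilon)\,\mathbb P(W+L>x-K).\tag{5.3}$$

PROOF. We have $u(x)=\mathbb Eh(x-W)$ and $\mathbb P(W+L>x)=\mathbb Eq_a(x-W)$, so we compare $h$ with $q_a$. Let $0<b<a<b'$. Write $\Omega_y=\{M>y\ge M^{(\tau)}\}$, so that $ph(y)=\mathbb P(\Omega_y)$. No constant chosen below depends on $\xi$.

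*Lower bounds.* By independence, for $t\ge0$,
$$h(y)\ge\mathbb P(S_n\ge-t-b'n\text{ for all }n\mid\tau=\infty)\;q_{b'}(y+t).$$
For $t=0$ and large $b'$, the conditional probability is positive, since $\inf_{n\ge1}S_n/n>-\infty$ a.s. Lemma 1 then gives the lower bound in (5.2).

For any fixed $b'>a$, the conditional probability tends to $1$ as $t\to\infty$. Lemma 1 gives $q_{b'}(y+t)\ge(a/b')\,q_a(y+t+a)$. Taking $b'$ close to $a$, and then $t$ large, proves the lower bound in (5.3).

*Upper bound in* (5.2). The walk $S_n+bn$ has negative drift. Let $0=\sigma_0<\cdots<\sigma_{J-1}$ be its strict ascending ladder epochs, and put $\sigma_J=\infty$. The variable $J$ is geometric, so $\mathbb EJ<\infty$.

Suppose that $\sigma_j\le n<\sigma_{j+1}$ and $n<\tau$. Then $S_{\sigma_j}\le0$, so
$$S_n\le S_{\sigma_j}-b(n-\sigma_j)\le-b(n-\sigma_j).$$
Thus $Y_n\le\xi_n-b(n-\sigma_j)$. A union bound over $j$, with stationarity and independence, gives
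$$\mathbb P(\Omega_y\mid S)\le J\,q_b(y).\tag{5.4}$$
Taking $b=a/2$ and using Lemma 1, we get $h\le3p^{-1}(\mathbb EJ)\,q_a$.

*Upper bound in* (5.3). For an integer $t\ge1$, define
$$A_t=\{\tau=\infty,\ S_n\le t-bn\text{ for all }n\},\qquad B_t=\{\tau\le t,\ S_n\ge-t-b'n\text{ for all }n\}.$$
By the strong law, $\mathbb P(A_t\cup B_t)\to1$. Given $\eta>0$, choose $t$ with $\mathbb E[J;(A_t\cup B_t)^c]\le\eta p$. Then (5.4) gives
$$\mathbb P\big(\Omega_y\setminus(A_t\cup B_t)\big)\le\eta p\,q_b(y).$$
On $A_t$ we have $M\le t+L_b$, so $\mathbb P(\Omega_y\cap A_t)\le p\,q_b(y-t)$.

On $\Omega_y\cap B_t$, some $n<t$ has $\xi_n>y$, while $Y_n\le y$ for all $n\ge t$. Hence
$$\Omega_y\cap B_t\subset\{L_{b'}>y-b't\}\setminus\Big\{\sup_{n\ge t}(\xi_n-b'n)>y+t\Big\}.$$
The second event on the right is contained in the first. Its probability is $q_{b'}(y+s)$, where $s=t+b't$. Adding the three contributions gives
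$$h(y)\le(1+\eta)\,q_b(y-t)+p^{-1}\big(q_{b'}(y-s)-q_{b'}(y+s)\big).$$

The last term need not be small at a given level, but it is small on average. For $T>0$,
$$\int_y^{y+T}\big(q_{b'}(z-s)-q_{b'}(z+s)\big)\,dz\le2s\,q_{b'}(y-s)\le2s\,q_a(y-s).$$
Together with Lemma 1, this yields
$$\frac1T\int_y^{y+T}h(z)\,dz\le\alpha\,q_a(y-s-b),\qquad\alpha=(1+\eta)\frac ab+\frac{2s}{pT}.$$
Put $y=x-W$ and take expectations. Since $u$ is nonincreasing,
$$u(x+T)\le\frac1T\int_x^{x+T}u(z)\,dz\le\alpha\,\mathbb P(W+L>x-s-b).$$
Choose $b$ and $\eta$ so that $(1+\eta)a/b\le1+\varepsilon/2$. Then choose $t$ as above, and finally $T$ so large that $\alpha\le1+\varepsilon$. $\square$

COROLLARY 1. *Assume Condition* A1.

(i) *$M$ is long-tailed if and only if $W+L$ is long-tailed. In that case $\mathbb P(M>x)\sim\mathbb P(W+L>x)$.*

(ii) *If $\xi_0$ is long-tailed and $\mathbb E\xi_0^+<\infty$, then $L$ is long-tailed. If also $\mathbb Ee^{sX_1}<\infty$ for some $s>0$, then*
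$$\mathbb P(M>x)\sim\mathbb P\Big(\sup_{n\ge0}(\xi_n-an)>x\Big).$$

PROOF. Part (i) is immediate from (5.3).

For (ii), note that $L<\infty$ a.s. The definition of $g_a$ in (5.1) gives, for fixed $k\ge0$,
$$g_a(x+ka)\ge g_a(x)-\mathbb P(x<\xi_0\le x+ka)=g_a(x)-o(\bar G(x)).$$
Since $\bar G\le q_a$, it follows for every $n$ that
$$q_a(x)\ge\sum_{k<n}g_a(x+ka)\ge n\,g_a(x)-o(q_a(x)).$$
Thus $q_a(x)-q_a(x+a)=g_a(x)=o(q_a(x))$, so $L$ is long-tailed.

Under the additional hypothesis, $\mathbb Ee^{sW}\le\sum_n(\mathbb Ee^{sX_1})^n<\infty$ for small $s>0$. Breiman's lemma gives $\mathbb P(W+L>x)\sim\mathbb P(L>x)$, and part (i) applies. $\square$

REMARK 2. For i.i.d. perturbations as in (ii),
$$\mathbb P(L>x)\sim\sum_{n\ge0}\bar G(x+an)\sim\frac1a\int_x^\infty\bar G(y)\,dy,$$
so Corollary 1 contains Theorem 4 of [1]. At the other extreme, $\xi_n\equiv\xi_0$ gives $L=\xi_0$, whose tail is of smaller order. No formula involving only the marginal laws can therefore cover all stationary perturbations.

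REMARK 3. The shift in (5.3) cannot be omitted. Assume A1 and A3, and let the $\xi_n$ be i.i.d. exponential with rate $\nu<\theta$. By Theorem 3 of [1], $u(x)\sim e^{-\nu x}/(1-\mathbb Ee^{\nu X_1})$. Let $X$ be a copy of $X_1$ independent of $W$, and recall that $(W+X)^+$ has the law of $W$. Breiman's lemma then gives
$$\frac{\mathbb P(M>x)}{\mathbb P(W+L>x)}\to\frac{1-e^{-\nu a}}{(1-\mathbb Ee^{\nu X})\,\mathbb Ee^{\nu W}}=\frac{1-e^{-\nu a}}{1-\mathbb Ee^{-\nu(W+X)^-}}.$$
The variable $(W+X)^-$ is nonconstant and has mean $a$, so the limit exceeds $1$ by Jensen's inequality.
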